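\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\tr}{tr}
\renewcommand\vec{\mathbf}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{$N$-tag Probability Law of the Symmetric Exclusion Process at Arbitrary Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Symmetric Exclusion Process (SEP) particles keep their order, so that tagged particles become correlated over distances growing like $\sqrt t$. Beyond the Gaussian approximation, their joint law on this scale is known only in the dense and dilute limits. Here we determine the joint large deviation function of any number $N$ of tagged particles, at any density and any rescaled time. Starting from the microscopic dynamics, we prove that it is governed by a discrete Liouville equation on a grid of $N\times N$ cells, and we express the generating function explicitly through the solution. The known dense-limit law is the first term of a convergent expansion. For two tagged particles we give the cumulants up to fourth order, which show how the universal scaling of the dense limit is lost.
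\end{abstract}

\maketitle

{\it Introduction.} In a channel too narrow for overtaking, a tagged particle (TP) advances only if its neighbors make room, and its variance grows like $\sqrt t$ \cite{Harris}. The standard lattice model of this situation is the symmetric exclusion process (SEP).

The case of one TP is well understood. The variance was found in Ref.~\cite{Arratia} and a large deviation principle was proved in Ref.~\cite{SV}. Imamura, Mallick and Sasamoto \cite{IMS} computed the large deviation function at any density, extending the result of Derrida and Gerschenfeld on the current \cite{DG}. The associated density profiles obey a Wiener--Hopf equation \cite{Grabsch22}. It was derived by inverse scattering within macroscopic fluctuation theory (MFT) \cite{MMS} and recently, for one current, on the lattice \cite{BG}.

Much less is known for several TPs. Their typical fluctuations are Gaussian and follow the Edwards--Wilkinson equation \cite{MB,Tsunoda}. Their large deviations have been obtained for point particles and hard rods, which map onto independent particles \cite{SD,Saha}. For the SEP, Poncet, B\'enichou, D\'emery and Oshanin \cite{Poncet} found the $N$-tag law in the dense limit $\rho\to1$, where all even cumulants share one scaling function. They argued that this property cannot hold at arbitrary density, and left that case open. The closest result at arbitrary density is due to Grabsch, Rizkallah and B\'enichou \cite{GRB}, who derived from MFT closed equations for two currents counted from the same initial point. These give the correlations between one TP and a current, but do not describe a second TP.

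Here we solve the $N$-tag problem at any density. We obtain (i) the joint generating function of $N$ currents with distinct initial and final points, (ii) the joint large deviation function of $N$ TPs, and (iii) the first non-Gaussian cumulants. The initial density may be different in each interval between TPs. The derivation does not assume MFT, and the proofs are given in the appendices.

{\it Model.} Particles on $\mathbb Z$ jump to each empty neighboring site at rate $1/2$. We write $\eta_t(m)$ for the occupation of site $m$ and measure lengths in units of $\ell=\sqrt{t/2}$. The TPs start from $X_i^0=\lfloor\ell x_i\rfloor$, with $x_1<\dots<x_N$. We ask for the probability that their positions $X_i(t)$ are close to $\ell y_i$, with $y_1<\dots<y_N$. The limit $t\to\infty$ is taken at fixed $x_i$ and $y_i$. As in Ref.~\cite{Poncet}, this fixes $\tau=t/L^2$, where $L$ is the initial distance between the extreme TPs.

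The points $x_i$ cut the line into initial blocks, numbered from $0$ to $N$, and the points $y_j$ cut it into final blocks. Let $i(x)$ and $j(x)$ be the numbers of points $x_i$ and $y_j$ that are smaller than $x$. For a site $m$, we abbreviate $i(m/\ell)$ and $j(m/\ell)$ as $i(m)$ and $j(m)$. Each site not holding a TP is initially occupied with probability $\rho_{i(m)}\in(0,1)$, independently of the others. Equilibrium corresponds to $\rho_i=\rho$.

Let $Q_i$ be the number of particles to the right of $\ell y_i$ at time $t$, minus the number to the right of $\ell x_i$ at time $0$. Since the order is conserved \cite{Arratia,IMS},
\begin{equation}\label{eq:order}
X_i(t)>\ell y_i\iff Q_i\ge1 .
\end{equation}
We therefore study
\begin{equation}\label{eq:mu}
\mu(\lambda)=\lim_{t\to\infty}\frac{\ln Z(\lambda)}{\ell},\qquad
Z(\lambda)=\big\langle e^{\sum_i\lambda_iQ_i}\big\rangle .
\end{equation}
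In $Z$, the sites $X_i^0$ are filled at random like all the others. This changes each $Q_i$ by at most $N$.

We set $\theta_0=0$ and $\theta_j=\lambda_1+\dots+\lambda_j$. To each initial block we attach a column vector, and to each final block a row vector:
\begin{gather}
\vec a_i=\begin{pmatrix}1-\rho_i\\ \rho_ie^{-\theta_i}\end{pmatrix},\qquad
\vec b_j=(1,\;e^{\theta_j}),\\
w_{ij}=\vec b_j\vec a_i=1-\rho_i+\rho_ie^{\theta_j-\theta_i}.
\end{gather}
The numbers $w_{ij}$ sit on the vertices of a square grid. Its cells are labeled by $\alpha=(i,j)$, with $1\le i,j\le N$, and carry the parameters
\begin{gather}
c_{ij}=w_{i-1,j-1}w_{ij}-w_{i-1,j}w_{i,j-1},\\
\omega_{ij}=-\frac{c_{ij}}{w_{i-1,j-1}w_{ij}},\qquad d_{ij}=x_i-y_j .
\end{gather}

{\it Closed equations at any density.} Two properties of the SEP close the problem. First, a theorem of Borcea, Br\"and\'en and Liggett \cite{BBL} implies that $Z$ has no zero in the tube
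\begin{equation}
\mathcal T=\{\lambda\in\mathbb C^N:\ |\mathrm{Im}(\theta_i-\theta_j)|<\pi\ \text{for all }i,j\}.
\end{equation}
It follows that the initial and final density profiles are self-averaging under the bias $e^{\lambda\cdot Q}$ (Appendix~\ref{app:A}). Second, the generator commutes with the monodromy matrix of the Heisenberg chain up to boundary terms \cite{Sutherland}. This relates the two profiles (Appendix~\ref{app:B}).

The relation is the lattice counterpart of the evolution of scattering data used in Refs.~\cite{MMS,GRB,KLD,BSM,Cantini}. It yields a $2\times2$ matrix $K(y,x)$, depending on a real wave number $k$, whose determinant is $e^{\ii k(x-y)-k^2}$. Moreover, the quantity
\begin{equation}\label{eq:W}
W_{ij}(k)=\vec b_jK(y,x)\,\vec a_i
\end{equation}
stays constant while $x$ moves in the initial block $i$ and $y$ in the final block $j$. The point $(x_i,y_j)$ belongs to four such pairs of blocks. Taking a determinant there gives
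\begin{equation}\label{eq:liouville}
W_{i-1,j-1}W_{ij}-W_{i-1,j}W_{i,j-1}=c_{ij}\,e^{\ii kd_{ij}-k^2},
\end{equation}
which is a discrete Liouville equation \cite{Hirota}. The idea of pairing distinguished solutions of a linear problem, and of turning the resulting relations into integral equations, is borrowed from work on Hitchin systems and minimal surfaces \cite{GMN,AMSV}.

The boundary conditions are
\begin{equation}\label{eq:bc}
\begin{gathered}
W_{ij}(0)=w_{ij},\qquad W_{00}=W_{NN}=1,\\
W_{i0},\,W_{Nj}\in\mathcal H^+,\qquad W_{0j},\,W_{iN}\in\mathcal H^- .
\end{gathered}
\end{equation}
A function is in $\mathcal H^\pm$ if it extends continuously to $\pm\,\mathrm{Im}\,k\ge0$, is analytic inside, grows at most polynomially, and is bounded on the imaginary half-axis. These bounds are required locally uniformly in $\lambda$.

Equations \eqref{eq:liouville} and \eqref{eq:bc} have exactly one solution that is analytic in $\lambda\in\mathcal T$ and reduces to $W_{ij}=1$ at $\lambda=0$. It determines the gradient of $\mu$ for every real $\lambda$. For instance, at uniform density,
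\begin{equation}\label{eq:grad}
\frac{\partial\mu}{\partial\lambda_i}=
\frac{e^{-\lambda_i}\dot W_{i-1,i}+e^{\lambda_i}\dot W_{i,i-1}-\dot W_{i-1,i-1}-\dot W_{ii}}
{4(1-\rho)\sinh^2(\lambda_i/2)},
\end{equation}
where the dot is $\partial/\partial(\ii k)$, taken here at $k=0$.

{\it Generating function at any density.} To solve these equations, we introduce one function per cell, together with its two Wiener--Hopf parts:
\begin{align}
\Lambda_\alpha(k)&=\int_{\mathbb R}n_\alpha(r)\,e^{\ii kr}\,dr,\\
\Lambda^\pm_\alpha(k)&=\int_{\pm r>0}n_\alpha(r)\,(e^{\ii kr}-1)\,dr .
\end{align}
The conditions \eqref{eq:bc} are satisfied by
\begin{equation}\label{eq:ansatz}
\ln\frac{W_{ij}}{w_{ij}}=\sum_{i'\le i,\;j'>j}\Lambda^+_{i'j'}+\sum_{i'>i,\;j'\le j}\Lambda^-_{i'j'} ,
\end{equation}
and Eq.~\eqref{eq:liouville} becomes
\begin{multline}\label{eq:nlie}
e^{\Lambda_\alpha}=1+\omega_\alpha\,e^{\ii kd_\alpha-k^2}\\
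\times\exp\Big[-\sum_\beta\big(A_{\alpha\beta}\Lambda_\beta^++A_{\beta\alpha}\Lambda^-_\beta\big)\Big].
\end{multline}
For $\alpha=(i,j)$ and $\beta=(i',j')$, the coupling is
\begin{equation}
A_{\alpha\beta}=\one(i'\le i,\,j'>j)+\one(i'<i,\,j'\ge j).
\end{equation}

Let $\Omega=\sum_\alpha|\omega_\alpha|$, and let $\mathcal D$ be the connected component of $\lambda=0$ in the real set $\Omega<1/13$. In $\mathcal D$, iteration of Eq.~\eqref{eq:nlie} from $\Lambda=0$ converges, for any $N$ and any positions. Our main result, proved in Appendix~\ref{app:C}, is that {\it the limit \eqref{eq:mu} exists and is analytic in the whole tube $\mathcal T$, and that in $\mathcal D$ it equals}
\begin{multline}\label{eq:main}
\mu=\sum_\alpha\Big[2n_\alpha(0)-d_\alpha\int_{-\infty}^0n_\alpha(r)\,dr\Big]\\
-\sum_{i=1}^N\Big[x_i\ln\frac{w_{iN}}{w_{i-1,N}}+y_i\ln\frac{w_{0i}}{w_{0,i-1}}\Big].
\end{multline}

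We make three remarks.
(i) Outside $\mathcal D$, $\mu$ is the analytic continuation of Eq.~\eqref{eq:main}, and this continuation is constructive. For real $\lambda$, put $\theta_*=\max|\theta_i-\theta_j|$. The function $s\mapsto\mu(s\lambda)$ is analytic in the strip $|\mathrm{Im}\,s|<\pi/\theta_*$, which $\tanh(s\theta_*/4)$ maps onto the unit disk. The Taylor series generated by Eq.~\eqref{eq:nlie}, re-expanded in this variable, thus converges at $s=1$ for every real $\lambda$.
(ii) For $N=1$ the coupling vanishes, and we recover the single-current result \cite{DG,IMS}. In particular, $\mu=\pi^{-1}\int\ln(1+\omega e^{-k^2})\,dk$ when $x_1=y_1$.
(iii) In general, each cell is a single-current problem attached to the space-time segment from $x_i$ to $y_j$. Two distinct segments interact only if they meet: $A_{\alpha\beta}+A_{\beta\alpha}$ is $2$ if they cross, $1$ if they share an end, and $0$ otherwise.

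{\it Large deviations at any density.} The function $\mu$ has a unique minimum on $\mathbb R^N$. We prove in Appendix~\ref{app:D} that, for all $y_1<\dots<y_N$,
\begin{equation}\label{eq:ld}
\begin{gathered}
P\big(\{X_i(t)\simeq\ell y_i\}\big)\asymp e^{-\ell J(y)},\\
J(y)=-\min_{\lambda\in\mathbb R^N}\mu(\lambda).
\end{gathered}
\end{equation}
More precisely, $\ell^{-1}\ln P(|X_i(t)-\ell y_i|\le\epsilon\ell\ \text{for all }i)$ has upper and lower limits as $t\to\infty$ that both tend to $-J(y)$ as $\epsilon\to0$. This is the $N$-tag law at arbitrary density.

To compare it with the dense limit, we expand Eq.~\eqref{eq:main} in the $\omega_\alpha$. Let $p(r)=e^{-r^2/4}/\sqrt{4\pi}$, and let $\nu_{ij}$ be the integral of $p(y-x)$ over $x$ in the initial block $i$ and $y$ in the final block $j$. Then (Appendix~\ref{app:E})
\begin{multline}\label{eq:second}
\mu=\sum_{i\ne j}\nu_{ij}\ln w_{ij}
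+\sum_{\alpha,\beta}\Big(A_{\alpha\beta}+\frac{\delta_{\alpha\beta}}2\Big)\\
\times\frac{\omega_\alpha\omega_\beta}{\sqrt\pi}\,G\Big(\frac{d_\alpha}2,-\frac{d_\beta}2\Big)+\mathcal O(\Omega^3),
\end{multline}
where
\begin{equation}
G(a,b)=\frac{\sqrt\pi}2\int_0^\infty\erfc(r+a)\erfc(r+b)\,dr .
\end{equation}

From now on the density is uniform, and we write $\bar\rho=1-\rho$ and $\chi=\rho\bar\rho$. For bounded $\lambda$ we have $\Omega=\mathcal O(\chi)$, so the expansion converges near both $\rho=0$ and $\rho=1$. Set $y=x+\bar\rho\,\tilde y$ and let $\rho\to1$. The first sum in Eq.~\eqref{eq:second} gives
\begin{equation}\label{eq:dense}
\frac\mu{\bar\rho}\to-\lambda\cdot\tilde y+2\sum_{i<j}\nu_{ij}\big[\cosh(\theta_j-\theta_i)-1\big].
\end{equation}
At $y=x$, $\sqrt\pi\,\nu_{ij}$ is a second difference of
\begin{equation}
g(v)=e^{-v^2}-\sqrt\pi\,v\erfc v .
\end{equation}
The sum in Eq.~\eqref{eq:dense} is then the generating function of Ref.~\cite{Poncet}, and $J/\bar\rho$ tends to its Legendre transform.

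{\it Scaling of the cumulants at any density.} Let $Y_i=X_i(t)-X_i^0$. For small $s$, the limit $\psi(s)=\lim\ell^{-1}\ln\langle e^{s\cdot Y}\rangle$ exists and is analytic, with
\begin{equation}\label{eq:psi}
\psi(s)=\max_y\,\big[s\cdot(y-x)-J(y)\big].
\end{equation}
As in Ref.~\cite{IMS}, we define the long-time cumulants $\kappa_{p_1\dots p_N}$ as $\ell$ times the derivatives of $\psi$ at $s=0$. (We prove that derivatives commute with the limit $t\to\infty$ for the currents, but not for the positions.) Appendix~\ref{app:E} gives $\psi$ to fourth order for any $N$.

For two TPs, put $v=1/\sqrt{2\tau}$, $g=g(v)$ and $f=\erfc v$. At second order we recover $\kappa_{11}=(\bar\rho/\rho)\sqrt{2t/\pi}\,g$. At third order,
\begin{equation}\label{eq:k21}
\kappa_{21}=-\kappa_{12}=\frac{\bar\rho^2}{\rho^2}\sqrt{\frac{2t}\pi}\;f\,(1-g).
\end{equation}
At fourth order, with $\kappa_*=(\bar\rho/\rho^3)\sqrt{2t/\pi}$,
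\begin{align}
\frac{\kappa_{31}}{\kappa_*}={}&(1-6\chi)g+6\chi\,G(0,v)\nonumber\\
&-\bar\rho(1-2\rho)\big[g+\tfrac32f(1+g)\big]\nonumber\\
&+\tfrac3\pi\bar\rho^2\big[2g+e^{-v^2}(1+g^2)\big]\nonumber\\
&-\tfrac32\bar\rho^2f^2(1-g),\label{eq:k31}\\
\frac{\kappa_{22}}{\kappa_*}={}&(1-6\chi)g+2\chi\big[2G(v,v)+G(v,-v)\big]\nonumber\\
&-2\bar\rho(1-2\rho)f(1+g)\nonumber\\
&+\tfrac4\pi\bar\rho^2g\big(g+2e^{-v^2}\big)+3\bar\rho^2f^2(1-g).\label{eq:k22}
\end{align}

These expressions can be checked in three limits.
(i) As $\rho\to1$, both fourth cumulants reduce to $\bar\rho\sqrt{2t/\pi}\,g$, the universal form of Ref.~\cite{Poncet}.
(ii) At $v=0$, both equal the single-TP cumulant of Ref.~\cite{IMS},
\begin{equation}\label{eq:k40}
\kappa_{40}=\kappa_*\Big[1-\big(4-(8-3\sqrt2)\rho\big)\bar\rho+\tfrac{12}\pi\bar\rho^2\Big].
\end{equation}
(iii) As $v\to0$, the third and fourth cumulants of $Y_2-Y_1$ become $6L\bar\rho^2/\rho^2$ and $2L\bar\rho(12-24\rho+13\rho^2)/\rho^3$. Both agree, at large $L$, with the stationary law of the distance \cite{Poncet}.

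They also show two effects that are absent from the dense limit. First, odd joint cumulants are of order $\sqrt t$, although each TP has a symmetric law. Second, the even cumulants decay differently at short rescaled time. As $v\to\infty$ one has $g\simeq e^{-v^2}/(2v^2)$, whereas
\begin{equation}
\frac{\kappa_{31}}{\kappa_*}\simeq\frac{3\bar\rho^2}\pi e^{-v^2},\qquad
\frac{\kappa_{22}}{\kappa_*}\simeq\frac{2\bar\rho(2\rho-1)}{\sqrt\pi\,v}e^{-v^2},
\end{equation}
the second for $\rho\neq1/2$. The universal form therefore fails at every $\rho<1$. Below half filling, $\kappa_{22}$ is even negative in this regime.

{\it Conclusion.} We have determined the joint large deviation function of $N$ tagged particles in the SEP at arbitrary density, in equilibrium and for multistep initial profiles. It follows from $N^2$ single-current problems, coupled when their space-time segments meet. The dense limit corresponds to the first order, where this coupling plays no role. Our derivation relies on the average over random initial occupations, and does not cover a quenched initial condition.

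\clearpage
\appendix
\begin{widetext}

\section{Estimates on the biased process}\label{app:A}

The letter $C$ denotes constants that are independent of $t$ and locally uniform in $\lambda$. The biased average is $\langle\,\cdot\,\rangle_\lambda=\langle\,\cdot\;e^{\lambda\cdot Q}\rangle/Z(\lambda)$.

\subsection{Stirring representation}

We construct the SEP by exchanging the contents of each pair of neighboring sites at rate $1/2$ \cite{Liggett,Arratia}. The content of site $m$ follows a {\it line}, which is a simple random walk ending at $\sigma m$ at time $t$. Then
\begin{equation}\label{si:Q}
\lambda\cdot Q=\sum_m\eta_0(m)\big[\theta_{j(\sigma m)}-\theta_{i(m)}\big].
\end{equation}
Call a line {\it active} if $j(\sigma m)\ne i(m)$. Let $\mathcal N$ be the number of active lines, and $\mathcal N_D$ the number of those with an end outside $[-D\ell,D\ell]$.

We use two published results.
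\begin{itemize}
\item[(R1)] For distinct sites $m_1,\dots,m_n$ and any set $S$, one has $P(\sigma m_1,\dots,\sigma m_n\in S)\le\prod_qP(\sigma m_q\in S)$ (Ref.~\cite{Liggett}, Sec.~VIII.1).
\item[(R2)] Call a polynomial stable if it has no zero when all its variables have positive imaginary parts. For an exclusion process on a finite set with arbitrary symmetric rates, the polynomial $\langle\prod_mv_m^{\eta_t(m)}\rangle$ is stable at all times if it is stable at $t=0$ (Ref.~\cite{BBL}, Sec.~5).
\end{itemize}
Result (R2) was applied to central limit theorems for currents in Ref.~\cite{CLT}.

Let $n$ be the number of lines going from a set $S'$ to a set $S$. Expanding $e^{cn}$ in products of indicators and using (R1) gives
\begin{equation}\label{si:poisson}
\ln\langle e^{cn}\rangle\le(e^c-1)\langle n\rangle\qquad(c\ge0).
\end{equation}
If $S'=(-\infty,m]$ and $S=(m+h,\infty)$, then $\langle n\rangle=\langle\max(\sigma0-h,0)\rangle$. This is at most $\sqrt t+|h|$, and at most $\min(\sqrt t,t/h)$ for $h>0$. The number $\mathcal N$ is bounded by a sum of $2N$ counts of this type or of its mirror image, with $h=\mathcal O(\ell)$. For large $D$, $\mathcal N_D$ is bounded by four such counts, with $h\ge D\ell/2$. H\"older's inequality gives, for every $c>0$,
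\begin{equation}\label{si:active}
\ln\langle e^{c\mathcal N}\rangle\le C_c\,\ell,\qquad
\ln\langle e^{c\mathcal N_D}\rangle\le C_c\,\ell/D+1 .
\end{equation}

We work on the closed segment $-R<m\le R$. At fixed $t$, its active lines coincide with those of the infinite lattice for $R$ large enough, because infinitely many bonds on each side are never used. Moreover, $\mathcal N$ is bounded, uniformly in $R$, by a constant plus twice the number of exchanges on $N$ fixed bonds. By dominated convergence, $Z$ converges to its infinite-lattice value locally uniformly in $\lambda$, and Eq.~\eqref{si:active} holds for large $R$. We choose $R=R(t)$ growing so fast that these errors, and the one in Eq.~\eqref{si:ode} below, are negligible as $t\to\infty$. All other estimates are uniform in $R$.

\subsection{Absence of zeros and self-averaging}

The polynomial $\prod_m(u_m+v_m)/2$ is stable, and it generates a probability law on two copies of the segment. Let the SEP act on the second copy only. By (R2), $\langle\prod_m(u_m+v_{\sigma m})\rangle$ is stable. Since it is homogeneous, it has no zero when all variables lie in any one open half-plane whose boundary contains the origin.

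We now add a source $\xi$ at the final time and define
\begin{equation}
\tilde Z(\lambda,\xi)=\frac{\big\langle e^{\lambda\cdot Q+\sum_m\xi_m\eta_t(m)}\big\rangle}{\prod_m\big(1-\rho_{j(m)}+\rho_{j(m)}e^{\xi_m}\big)}
=\Big\langle\prod_m\frac{1-\rho_i+\rho_ie^{\theta_j-\theta_i+\xi_{\sigma m}}}{1-\rho_j+\rho_je^{\xi_{\sigma m}}}\Big\rangle ,
\end{equation}
where $i=i(m)$ and $j=j(\sigma m)$ in the last product. Up to a nonzero factor, this is the polynomial above at $u_m=(\rho_{i(m)}^{-1}-1)e^{\theta_{i(m)}}$ and $v_m=e^{\theta_{j(m)}+\xi_m}$. Hence $\tilde Z\ne0$ if $\lambda$ lies in a compact subset of $\mathcal T$ and $\sup|\xi_m|\le\epsilon$, where $\epsilon$ depends only on that subset.

Inactive lines contribute a factor $1$, so $|\tilde Z|\le\langle C^{\mathcal N}\rangle\le e^{C\ell}$. Since $\mathcal T$ is convex, the function $s\mapsto\ln\tilde Z(s\lambda,s\xi)$ is analytic in a fixed neighborhood of $[0,1]$, after reducing $\epsilon$ if necessary. It vanishes at $s=0$ and its real part is at most $C\ell$. The Borel--Carath\'eodory inequality gives
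\begin{equation}\label{si:log}
|\ln\tilde Z(\lambda,\xi)|\le C\ell .
\end{equation}
The same proof applies to a source at the initial time, with $\rho_{i(m)}$ in the normalization.

Let $\eta$ stand for $\eta_0$ or $\eta_t$. Let $\varphi(m)$ be $\langle\eta(m)\rangle_\lambda$ minus $\rho_{i(m)}$ or $\rho_{j(m)}$, respectively. We need four consequences.
\begin{itemize}
\item[(a)] $|\varphi(m)|\le C$ and $\sum_m|\varphi(m)|\le C\ell$. The first bound holds because $1+(e^\xi-1)\langle\eta(m)\rangle_\lambda\neq0$ for $|\xi|\le\epsilon$. The second is Cauchy's estimate on the derivative of $\ln\tilde Z$ in $\xi$, with suitably chosen phases.
\item[(b)] Consider $n\ge2$ sums $\sum_m\xi_m\eta(m)$, with $|\xi_m|\le1$, supported in $n$ different blocks at the same time. Their biased joint cumulant is $\mathcal O(\ell)$. This is again Cauchy's estimate, since the normalization of $\tilde Z$ does not contribute to mixed derivatives.
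\item[(c)] In the same way, the biased variances of $Q_i$ and of the number of particles on $\mathcal O(\ell)$ given sites are $\mathcal O(\ell)$.
\item[(d)] For real $\lambda$, one has $\langle\eta(m)\rangle_\lambda\ge\varrho_*$ for some $\varrho_*>0$, and
$\lim_{D\to\infty}\limsup_{t\to\infty}\ell^{-1}\sum_{|m|>D\ell}|\varphi(m)|=0$.
\end{itemize}
To prove (d), condition on $\sigma$. Under the bias the lines are then occupied independently, with probabilities $\rho_ie^{\theta_j-\theta_i}/w_{ij}$. These are bounded below, and they equal $\rho_i$ on inactive lines. The sum in (d) is therefore at most $2\langle\mathcal N_D\rangle_\lambda$. By the Jensen and Cauchy--Schwarz inequalities,
\begin{equation}
c\,\langle\mathcal N_D\rangle_\lambda\le\tfrac12\ln Z(2\lambda)-\ln Z(\lambda)+\tfrac12\ln\langle e^{2c\mathcal N_D}\rangle\le C\ell+C_{2c}\,\ell/D+1 .
\end{equation}
We divide by $c\ell$, and let $t$, then $D$, then $c$ tend to infinity.

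\subsection{Limiting profiles}

By Eq.~\eqref{si:log}, property (a), Montel's theorem and a diagonal argument, every sequence $t\to\infty$ has a subsequence with the following properties. The function $\ell^{-1}\ln Z$ converges locally uniformly on $\mathcal T$ to an analytic function $\mu$. For each $\lambda\in\mathcal T$, the two functions $x\mapsto\langle\eta(\lfloor\ell x\rfloor)\rangle_\lambda$ converge, against integrable test functions, to profiles $\varrho^\ini(x)$ and $\varrho^\fin(x)$. We fix such a subsequence, and show at the end of Appendix~\ref{app:C} that $\mu$ does not depend on it.

The differences $\varrho^\ini-\rho_{i(x)}$ and $\varrho^\fin-\rho_{j(x)}$ are bounded in $L^1\cap L^\infty$, locally uniformly in $\lambda$. By truncation, their integrals against any bounded function are analytic in $\lambda$. For real $\lambda$, property (d) extends their convergence to all bounded test functions. In particular, if $\delta$ denotes the derivative along any direction of $\lambda$,
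\begin{equation}\label{si:dmu}
\delta\mu=\lim_{D\to\infty}\int_{-D}^D\big[\delta\theta_{j(x)}\,\varrho^\fin(x)-\delta\theta_{i(x)}\,\varrho^\ini(x)\big]dx .
\end{equation}

\section{Derivation of the closed equations}\label{app:B}

\subsection{Evolution of the monodromy matrix}

Let $\lambda$ and $k$ be real, and put $z=\ii k$ and $\zeta=e^{z/\ell}-1$. Each site carries a space $\mathbb C^2$, with basis (empty, occupied). If $\mathsf S$ exchanges two such spaces, the generator is $H=\frac12\sum_m(\mathsf S_{m,m+1}-1)$. We have $Z=\langle b|e^{tH}|a\rangle$, where $|a\rangle=\bigotimes_m\vec a_{i(m)}$ and $\langle b|=\bigotimes_m\vec b_{j(m)}$.

Add an auxiliary space $\mathbb C^2$, labeled $*$, and define
\begin{equation}
\mathsf L_m=1+\zeta\,\mathsf S_{*m},\qquad\mathsf T=\mathsf L_R\cdots\mathsf L_{1-R},\qquad
F(t')=Z^{-1}\langle b|e^{(t-t')H}\,\mathsf T\,e^{t'H}|a\rangle .
\end{equation}
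Thus $F$ is a $2\times2$ matrix. The identities $\mathsf S_{12}\mathsf S_{*2}\mathsf S_{*1}=\mathsf S_{*2}$ and $\mathsf S_{*2}\mathsf S_{*1}\mathsf S_{12}=\mathsf S_{*1}$ give the Sutherland relation
\begin{equation}
[\mathsf S_{m,m+1},\mathsf L_{m+1}\mathsf L_m]=\zeta\,(\mathsf L_{m+1}-\mathsf L_m).
\end{equation}
The sum over $m$ telescopes. Hence $dF/dt'=\frac\zeta2\big(F^{(R)}-F^{(1-R)}\big)$, where $F^{(m)}$ is $F$ with the factor $\mathsf L_m$ omitted.

Contracting $\mathsf S_{*m}$ on site $m$ with a column $\vec a$ and a row $\vec b$ gives the matrix $\vec a\vec b$. Therefore $ZF(t')$ is the stirring average of the ordered product of the matrices $\vec b\vec a+\zeta\,\vec a\vec b$. In the factor $m$, the vectors $\vec a$ and $\vec b$ are those of the blocks where the line through $(m,t')$ starts and ends.

Let $P_-=\vec a_0\vec b_0$ and $P_+=\vec a_N\vec b_N$, which are projectors. The factor $m=R$ is $1+\zeta P_+$ in $F$ and $1$ in $F^{(R)}$, unless its line makes at least $n=\lfloor R/2\rfloor$ jumps. This event has probability at most $t^n/n!$, while the products are bounded by $C^R$. So $F^{(R)}=(1+\zeta P_+)^{-1}F$ up to an error that vanishes as $R\to\infty$, uniformly in $t'$. Likewise $F^{(1-R)}=F(1+\zeta P_-)^{-1}$. Using $(1+\zeta P)^{-1}=1-\zeta P/(1+\zeta)$, we find
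\begin{equation}\label{si:ode}
\frac{dF}{dt'}=\Big(1-\cos\frac k\ell\Big)\big(P_+F-FP_-\big)+o(1)\qquad(R\to\infty).
\end{equation}
This equation has constant coefficients, and $t\,[1-\cos(k/\ell)]\to k^2$.

At $t'=0$ and $t'=t$ we insert the basis of configurations next to $\mathsf T$. This gives $F=\langle(1+\zeta P_R)\cdots(1+\zeta P_{1-R})\rangle_\lambda$, with the rank-one projectors
\begin{equation}\label{si:P}
P^\ini_m=\vec a_i\,\Big(\frac{1-\eta_0(m)}{1-\rho_i},\ \frac{\eta_0(m)\,e^{\theta_i}}{\rho_i}\Big),\qquad
P^\fin_m=\begin{pmatrix}1-\eta_t(m)\\ \eta_t(m)\,e^{-\theta_j}\end{pmatrix}\vec b_j ,
\end{equation}
where $i=i(m)$ and $j=j(m)$. Both have diagonal $(1-\eta,\eta)$.

\subsection{Factorization}

Put $\mathcal L(P)=(1+\zeta P)/(1+\zeta)=e^{z(P-1)/\ell}$. For a fixed projector $P$, all integer powers of $\mathcal L(P)$ are bounded. At each of the two times, define
\begin{equation}
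\mathsf M=\mathcal L(P_+)^{-R}\,\mathcal L(P_R)\cdots\mathcal L(P_{1-R})\,\mathcal L(P_-)^{-R}.
\end{equation}
Consider the block $m_0<m\le m_1$ with index $i$, and let $P_*=\vec a_i\vec b_i$. In this block $P_m=P_*+(\eta(m)-\rho_i)\mathsf N$, where $\mathsf N$ is constant and $\mathsf N^2=0$. At the final time, $P_*\mathsf N=0$ and $\mathsf NP_*=\mathsf N$. At the initial time, $P_*\mathsf N=\mathsf N$ and $\mathsf NP_*=0$. Multiplying the matrices $\mathcal L(P_*)^{-m}\mathcal L(P_m)\mathcal L(P_*)^{m-1}$, we obtain exactly
\begin{equation}\label{si:block}
\mathcal L(P_{m_1})\cdots\mathcal L(P_{m_0+1})=\mathcal L(P_*)^{m_1}\big(1+\hat\eta_i\mathsf N\big)\mathcal L(P_*)^{-m_0},\qquad
\hat\eta_i=(1-e^{-z/\ell})\sum_{m_0<m\le m_1}e_m\,\big(\eta(m)-\rho_i\big).
\end{equation}
Here $e_m=e^{zm/\ell}$ at the final time and $e_m=e^{-z(m-1)/\ell}$ at the initial time.

The powers $\pm R$ cancel in $\mathsf M$. So $\mathsf M$ is affine in each of $\hat\eta_0,\dots,\hat\eta_N$, with coefficients that converge as $t\to\infty$. The means $\langle\hat\eta_i\rangle_\lambda$ converge by Appendix~\ref{app:A}. By (b), the joint cumulant of $n\ge2$ different $\hat\eta_i$ is $\mathcal O(\ell^{1-n})$. The limit of $\langle\mathsf M\rangle_\lambda$ is thus obtained by replacing $\eta$ with the limiting profile.

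To write this limit, let $P^\ini(x)$ and $P^\fin(x)$ be given by Eq.~\eqref{si:P} with $\varrho^\ini$ and $\varrho^\fin$ in place of $\eta$. They are still rank-one projectors. For each of them, let $\Phi_\pm$ solve
\begin{equation}\label{si:lax}
\partial_x\Phi_\pm=z\,(P(x)-1)\,\Phi_\pm,\qquad\Phi_\pm(x)\,e^{-zx(P_\pm-1)}\to1\quad(x\to\pm\infty).
\end{equation}
These solutions exist because $P-P_\pm$ is integrable at $\pm\infty$. They are given by Eq.~\eqref{si:block} with sums replaced by integrals, so $\langle\mathsf M\rangle_\lambda\to\Phi_+^{-1}\Phi_-$. Integrating Eq.~\eqref{si:ode} now yields
\begin{equation}\label{si:scatt}
(\Phi_+^\fin)^{-1}\Phi_-^\fin\;e^{k^2(P_--1)}=e^{k^2(P_+-1)}\,(\Phi_+^\ini)^{-1}\Phi_-^\ini .
\end{equation}
Both sides are analytic in $\lambda$, so the identity holds throughout $\mathcal T$. At first order in $z$ it reads
\begin{equation}\label{si:cons}
\int_{\mathbb R}\big(P^\fin-P^\ini\big)\,dx=0 .
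\end{equation}

\subsection{Liouville equation and boundary conditions}

Equation \eqref{si:scatt} says that the following two definitions agree:
\begin{equation}\label{si:K}
K(y,x)=\Phi_-^\fin(y)\,e^{k^2(P_--1)}\,\Phi_-^\ini(x)^{-1}=\Phi_+^\fin(y)\,e^{k^2(P_+-1)}\,\Phi_+^\ini(x)^{-1}.
\end{equation}
We have $\partial_yK=z(P^\fin-1)K$ and $\partial_xK=-zK(P^\ini-1)$. Also, $\vec b_jP^\fin=\vec b_j$ in the final block $j$, and $P^\ini\vec a_i=\vec a_i$ in the initial block $i$. Hence the quantity \eqref{eq:W} is constant on the closed blocks. Since $\tr(P-1)=-1$, we have $\det K=e^{z(x-y)-k^2}$. Finally,
\begin{equation}
c_{ij}=\Delta^a_i\Delta^b_j,\qquad\Delta_i^a=\det(\vec a_{i-1},\vec a_i),\qquad\Delta^b_j=\det(\vec b_{j-1},\vec b_j).
\end{equation}
The determinant of the four values of $W$ at $(x_i,y_j)$ is $\Delta_j^b\,\det K\,\Delta_i^a$, which proves Eq.~\eqref{eq:liouville}.

At $k=0$ we have $K=1$, so $W_{ij}(0)=w_{ij}$. The two forms of $K$ give $W_{00}=W_{NN}=1$ and
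\begin{equation}\label{si:sides}
W_{0j}=\vec b_j\Phi_-^\fin(y)\vec a_0,\quad
W_{iN}=\vec b_N\Phi_+^\ini(x)^{-1}\vec a_i,\quad
W_{i0}=\vec b_0\Phi_-^\ini(x)^{-1}\vec a_i,\quad
W_{Nj}=\vec b_j\Phi_+^\fin(y)\vec a_N .
\end{equation}
Consider $W_{0j}$. The vector $\Phi^\fin_-(y_1)\vec a_0$, and the transfer matrix of Eq.~\eqref{si:lax} across a finite final block $[y',y'']$, are respectively
\begin{equation}
\vec a_0+z\int_{-\infty}^{y_1}e^{-z(y_1-y)}\big(P^\fin(y)-P_-\big)\vec a_0\,dy,\qquad
e^{-z(y''-y')}+z\int_{y'}^{y''}e^{-z(y''-y)}P^\fin(y)\,dy .
\end{equation}
Both are analytic for $\mathrm{Re}\,z>0$, continuous up to the boundary, and $\mathcal O(1+|z|)$. Both are bounded for $z>0$, because $P^\fin$ is bounded. Thus $W_{0j}\in\mathcal H^-$. The function $W_{iN}$ also involves only transport from left to right, so the same argument gives $W_{iN}\in\mathcal H^-$. In $W_{i0}$ and $W_{Nj}$ the transport is from right to left. This changes $z$ into $-z$ and gives the class $\mathcal H^+$. We have proved Eq.~\eqref{eq:bc}.

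At $\lambda=0$, all $\vec b_j$ equal $\vec b=(1,1)$ and the initial profile is $\rho_{i(x)}$. Then $\vec bP=\vec b$ at both times, so $\vec bK=\vec b$ and $W_{ij}=1$.

To obtain Eq.~\eqref{eq:grad}, note that the upper left entry of $\dot K(y_i,x_i)$ at $k=0$ is $\lim_D\big[\int_{-D}^{x_i}\varrho^\ini-\int_{-D}^{y_i}\varrho^\fin\big]$. By Eqs.~\eqref{si:dmu} and \eqref{si:cons}, this is $\partial\mu/\partial\lambda_i$. If $c_{ii}\ne0$, the entry is a linear combination of the four $\dot W$ of the cell $(i,i)$, and other values of $\lambda$ follow by continuity. At uniform density the combination is read from
\begin{equation}
(1,0)=\frac{e^{\lambda_i}\vec b_{i-1}-\vec b_i}{e^{\lambda_i}-1},\qquad
\begin{pmatrix}1\\0\end{pmatrix}=\frac{e^{\lambda_i}\vec a_i-\vec a_{i-1}}{(1-\rho)(e^{\lambda_i}-1)} .
\end{equation}

\subsection{Uniqueness}

A function in $\mathcal H^+\cap\mathcal H^-$ is entire and polynomially bounded, hence a polynomial. Being bounded on the imaginary axis, it is constant.

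Suppose that two different solutions of Eqs.~\eqref{eq:liouville} and \eqref{eq:bc} are analytic near $\lambda=0$ and equal to $1$ at $\lambda=0$. Let $(V_{ij}(k))$ be a nonzero Taylor coefficient of their difference, of lowest total degree. By Cauchy's formula, its boundary entries lie in the classes prescribed by Eq.~\eqref{eq:bc}. Moreover,
\begin{equation}
V_{ij}(0)=0,\qquad V_{00}=V_{NN}=0,\qquad V_{i-1,j-1}+V_{ij}=V_{i-1,j}+V_{i,j-1}.
\end{equation}
It follows that $V_{ij}=V_{i0}+V_{0j}$. The function $V_{N0}=-V_{0N}$ lies in both classes and vanishes at $k=0$, so it is zero. The same then holds for $V_{i0}=V_{iN}$ and for $V_{0j}=V_{Nj}$. Hence $V=0$, a contradiction.

\section{Expression of the generating function}\label{app:C}

\subsection{Solution of the integral equations}

Treat the $\omega_\alpha$ as complex parameters with $\Omega<1/13$. We work in the convolution algebra of measures with norm $\int e^{\epsilon|r|}|n|(dr)$. The factor $e^{\ii kd_\alpha-k^2}$ is the transform of $p_\alpha(r)=p(r-d_\alpha)$. Choose $\epsilon>0$ so small that $\sum_\alpha|\omega_\alpha|\,\|p_\alpha\|<1/13$, and put $\|n\|=\sum_\alpha\|n_\alpha\|$.

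Since $A_{\alpha\beta}\le2$, the sum over $\beta$ in Eq.~\eqref{eq:nlie} is the transform of a measure of norm at most $4\|n\|$. On the ball $\|n\|\le1/5$, the terms added to $1$ in Eq.~\eqref{eq:nlie} therefore have total norm at most $q=e^{4/5}/13<0.172$. We define the logarithm by its power series. The iteration then maps the ball into itself, because $-\ln(1-q)<1/5$. Its Lipschitz constant is at most $4q/(1-q)<1$.

The iterates thus converge to a fixed point that is analytic in the $\omega_\alpha$. Each $n_\alpha$ is the convolution of $p_\alpha$ with a measure depending analytically on the $\omega_\alpha$. Hence $n_\alpha$ is smooth with integrable derivative, and $n_\alpha(0)$ is analytic too.

Define $W_{ij}$ by Eq.~\eqref{eq:ansatz} and let $h_{ij}=\ln W_{ij}$. The conditions \eqref{eq:bc} hold by inspection. Since $\Lambda_\alpha(0)=\ln(1+\omega_\alpha)$, the second difference of Eq.~\eqref{eq:ansatz}, together with Eq.~\eqref{eq:nlie}, gives
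\begin{equation}\label{si:cell}
\Lambda_{ij}=h_{i-1,j}+h_{i,j-1}-h_{i-1,j-1}-h_{ij},\qquad
e^{\Lambda_{ij}}-1=-c_{ij}\exp\big(zd_{ij}+z^2-h_{i-1,j-1}-h_{ij}\big).
\end{equation}
These two relations imply Eq.~\eqref{eq:liouville}. By uniqueness, near $\lambda=0$ these $W_{ij}$ coincide with those of Appendix~\ref{app:B}.

\subsection{Reduction to the boundary of the grid}

We now show that the right-hand side of Eq.~\eqref{eq:main} has the derivative \eqref{si:dmu}. It suffices to consider small real $\lambda$ for which no $c_\alpha$ vanishes, since these are dense near $0$. Let $\Sigma$ denote the sum over $\alpha$ in Eq.~\eqref{eq:main}.

For functions of $\lambda$ and $z$, write $U\wedge V=\delta U\,\dot V-\dot U\,\delta V$. The telescoping below is the one familiar from dilogarithm identities \cite{FS}. We have $\Lambda_\alpha\wedge\ln(e^{\Lambda_\alpha}-1)=0$, so Eq.~\eqref{si:cell} gives
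\begin{equation}
(d_{ij}+2z)\,\delta\Lambda_{ij}-\dot\Lambda_{ij}\,\delta\ln c_{ij}=(h_{i-1,j}+h_{i,j-1})\wedge(h_{i-1,j-1}+h_{ij}).
\end{equation}
In the sum over cells, each interior edge appears twice with opposite signs. What remains is
\begin{multline}\label{si:wedge}
\sum_\alpha\big[(d_\alpha+2z)\,\delta\Lambda_\alpha-\dot\Lambda_\alpha\,\delta\ln c_\alpha\big]
=\Big[\sum_ih_{i-1,N}\wedge h_{iN}-\sum_jh_{0,j-1}\wedge h_{0j}\Big]\\
+\Big[\sum_jh_{N,j-1}\wedge h_{Nj}-\sum_ih_{i-1,0}\wedge h_{i0}\Big].
\end{multline}
By Eq.~\eqref{eq:ansatz}, the first bracket on the right is the transform of an integrable function supported in $r\le0$. The second is the transform of one supported in $r\ge0$.

We invert the Fourier transform and integrate over $r<0$. The right-hand side becomes the value of the first bracket at $k=0$. On the left, multiplication by $z$ acts as $-\partial_r$, and we get $-\delta\Sigma-\sum_\alpha\dot\Lambda^-_\alpha(0)\,\delta\ln c_\alpha$. We then use $c_{ij}=\Delta_i^a\Delta_j^b$, along with
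$\sum_i\dot\Lambda^-_{ij}=\dot h_{0j}-\dot h_{0,j-1}$ and $\sum_j\dot\Lambda^-_{ij}=\dot h_{i-1,N}-\dot h_{iN}$.
The derivative of the right-hand side of Eq.~\eqref{eq:main} is found to be $S^\fin+S^\ini$, where, at $k=0$,
\begin{align}
S^\fin&=\sum_{j=1}^N\Big[\dot h_{0,j-1}\,\delta\ln\frac{\Delta_j^b}{w_{0j}}-\dot h_{0j}\,\delta\ln\frac{\Delta^b_j}{w_{0,j-1}}-y_j\,\delta\ln\frac{w_{0j}}{w_{0,j-1}}\Big],\\
S^\ini&=-\sum_{i=1}^N\Big[\dot h_{i-1,N}\,\delta\ln\frac{\Delta_i^a}{w_{iN}}-\dot h_{iN}\,\delta\ln\frac{\Delta^a_i}{w_{i-1,N}}+x_i\,\delta\ln\frac{w_{iN}}{w_{i-1,N}}\Big].
\end{align}

\subsection{Evaluation of the boundary terms}

Let $\vec b$ and $\vec b'$ be rows depending on $\lambda$, with $\Delta=\det(\vec b,\vec b')$. For a constant column $\vec a$ and any column $\vec v$,
\begin{equation}\label{si:2d}
\frac{\vec b\vec v}{\vec b\vec a}\,\delta\ln\frac\Delta{\vec b'\vec a}-\frac{\vec b'\vec v}{\vec b'\vec a}\,\delta\ln\frac\Delta{\vec b\vec a}
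=\Big(\frac{\delta\vec b}{\vec b\vec a}-\frac{\delta\vec b'}{\vec b'\vec a}\Big)\vec v .
\end{equation}
To check this, choose a basis in which $\vec a=(1,0)^T$. Write $\vec b=w(1,b)$ and $\vec b'=w'(1,b')$, so that $\Delta=ww'(b'-b)$, and take for $\vec v$ the two basis vectors.

Let $\Pi=\mathrm{diag}(0,1)$, and let $\mathsf C=\int_{-D}^D(P-\frac12)\,dx$, which is traceless. Below we omit terms that vanish as $D\to\infty$. By Eq.~\eqref{si:cons}, $\mathsf C$ is then the same at both times. From Eq.~\eqref{si:sides}, for $y$ in the final block $j$ and $x$ in the initial block $i$,
\begin{equation}\label{si:Wdot}
\dot W_{0j}(0)=\vec b_j\int_{-\infty}^y(P^\fin-1)\,\vec a_0,\qquad
\dot W_{iN}(0)=\int_x^\infty\vec b_N(P^\ini-1)\;\vec a_i .
\end{equation}

{\bf Final time.} The column $\vec a_0$ is constant, so Eq.~\eqref{si:2d} applies and gives
\begin{equation}
S^\fin=\sum_{j=1}^N\Big(\frac{\delta\vec b_{j-1}}{w_{0,j-1}}-\frac{\delta\vec b_j}{w_{0j}}\Big)\vec V(y_j),\qquad
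\vec V(y)=y\,\vec a_0+\int_{-\infty}^y(P^\fin-1)\,\vec a_0 .
\end{equation}
We have $\delta\vec b_j=\delta\theta_j\,\vec b_j\Pi$, $\vec V'=P^\fin\vec a_0$ and $\vec V(D)=\mathsf C\vec a_0$. In block $j$, $\delta\vec b_j\,P^\fin\vec a_0=w_{0j}\,\delta\theta_j\,\varrho^\fin$. Summation by parts yields
\begin{equation}\label{si:Sfin}
S^\fin=\int_{-D}^D\delta\theta_{j(y)}\,\varrho^\fin\,dy-\delta\theta_N\,\frac{\vec b_N\Pi\mathsf C\vec a_0}{w_{0N}} .
\end{equation}

{\bf Initial time.} We apply the transpose of Eq.~\eqref{si:2d} to the columns $e^{\theta_N\Pi}\vec a_i$ and the constant row $\vec b_Ne^{-\theta_N\Pi}=(1,1)$. The determinant of two consecutive columns is $e^{\theta_N}\Delta_i^a$. With $\vec c_i=(\delta\theta_N-\delta\theta_i)\,\Pi\vec a_i/w_{iN}$, we get
\begin{equation}
S^\ini=\sum_{i=1}^N\tilde{\vec V}(x_i)(\vec c_i-\vec c_{i-1})+\delta\theta_N\,\dot h_{0N},\qquad
\tilde{\vec V}(x)=-x\,\vec b_N+\int_x^\infty\vec b_N(P^\ini-1).
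\end{equation}
Here $\tilde{\vec V}'=-\vec b_NP^\ini$ and $\tilde{\vec V}(-D)=\vec b_N\mathsf C$. In block $i$, $\vec b_NP^\ini\vec c_i=(\delta\theta_N-\delta\theta_i)\varrho^\ini$. Summation by parts yields
\begin{equation}\label{si:Sin}
S^\ini=-\int_{-D}^D\delta\theta_{i(x)}\,\varrho^\ini\,dx+\delta\theta_N\Big[\int_{-D}^D\varrho^\ini\,dx+\dot h_{0N}-\frac{\vec b_N\mathsf C\Pi\vec a_0}{w_{0N}}\Big].
\end{equation}

{\bf Sum.} We have $\int_{-D}^D\varrho^\ini=\tr(\Pi\mathsf C)+D$ and, by Eq.~\eqref{si:Wdot}, $\dot h_{0N}=\vec b_N\mathsf C\vec a_0/w_{0N}-D$. Any traceless $2\times2$ matrix satisfies $\Pi\mathsf C+\mathsf C\Pi=\mathsf C+\tr(\Pi\mathsf C)$. The last terms of Eqs.~\eqref{si:Sfin} and \eqref{si:Sin} therefore cancel, and $S^\fin+S^\ini=\delta\mu$ by Eq.~\eqref{si:dmu}.

Both sides of Eq.~\eqref{eq:main} vanish at $\lambda=0$. They thus agree near $0$, and on all of $\mathcal D$ by analyticity. The right-hand side does not depend on the subsequence chosen in Appendix~\ref{app:A}. By the identity theorem, all subsequential limits coincide on $\mathcal T$. Hence the limit \eqref{eq:mu} exists, locally uniformly on $\mathcal T$ and together with all its derivatives.

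\section{Large deviation function for $N$ TPs}\label{app:D}

\subsection{Existence of the minimum}

In Eq.~\eqref{si:Q}, apply Jensen's inequality to the average over $\sigma$ at fixed $\eta_0$. The central limit theorem for one line then gives
\begin{equation}
\mu(s\lambda)\ge\int\ln\big(1-\rho_{i(x)}+\rho_{i(x)}e^{s\vartheta(x)}\big)\,dx,\qquad
\vartheta(x)=\int p(y-x)\,\theta_{j(y)}\,dy-\theta_{i(x)} .
\end{equation}
The integrand is bounded in absolute value by $s|\vartheta|$, and $\vartheta$ is integrable. Hence $\liminf_{s\to\infty}\mu(s\lambda)/s\ge\int\max(\vartheta,0)\,dx$. If $\lambda\ne0$, then $\vartheta>0$ on the initial block where $\theta_i$ is smallest, because every final block has positive length.

The convex function $\mu$ therefore tends to $+\infty$ along every ray, and has a minimizer $\lambda^*$. If there were two, $\mu$ would be constant on a segment, and by analyticity on a whole line. So the minimizer is unique.

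\subsection{Upper and lower bounds}

The initial law with TPs is the product law conditioned on $N$ sites being occupied, an event of fixed probability. If $|X_i(t)-\ell y_i|\le\epsilon\ell$, then $|Q_i|\le\epsilon\ell+2$, by Eq.~\eqref{eq:order} and exclusion. The probability that this holds for all $i$ is thus at most $Ce^{C\epsilon\ell}Z(\lambda^*)$.

For the lower bound we bias the product law with $\lambda^*$. Since $\nabla\mu(\lambda^*)=0$, we have $\langle Q_i\rangle_{\lambda^*}=o(\ell)$. Let $\mathcal E$ be the event that, for every $i$,
\begin{itemize}
\item $|Q_i|\le\varrho_*\epsilon\ell/4$, and
\item each of the two intervals of length $\epsilon\ell$ adjacent to $\ell y_i$ holds at least $\varrho_*\epsilon\ell/2$ particles at time $t$.
\end{itemize}
By (c), (d) and Chebyshev's inequality, the biased probability of $\mathcal E$ tends to $1$. Its unbiased probability is therefore at least $\frac12Z(\lambda^*)e^{-C\epsilon\ell}$.

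Now fill the $N$ sites $X_i^0$, keeping the same $\sigma$. This produces the initial law with TPs, and changes each current by at most $N$. On $\mathcal E$, for large $t$, the current $Q_i$ is positive when $y_i$ is replaced by $y_i-\epsilon$, and negative when it is replaced by $y_i+\epsilon$. By Eq.~\eqref{eq:order}, $|X_i(t)-\ell y_i|\le\epsilon\ell$. The two bounds prove Eq.~\eqref{eq:ld}.

\subsection{Generating function of the displacements}

Let the density be uniform, and consider one current whose final point lies $h\ge0$ sites to the right of its initial point. If $n$ active lines cross to the right, then $n+h$ cross to the left. By Eq.~\eqref{si:poisson}, for $0\le\lambda\le1$,
\begin{equation}
\langle e^{\lambda Q}\rangle=w_{10}^{\,h}\,\big\langle(1+\omega_{11})^n\big\rangle\le e^{-c\lambda h+C\lambda^2\ell},\qquad c>0 .
\end{equation}
Optimizing over $\lambda$ and using reflection symmetry gives $P(|Y_i|>h)\le C\exp[-c'\min(h,h^2/\ell)]$, with $c'>0$. For small $s$, only a small neighborhood of $y=x$ therefore contributes to $\langle e^{s\cdot Y}\rangle$. On this neighborhood, Eq.~\eqref{eq:ld} and the Laplace--Varadhan lemma give Eq.~\eqref{eq:psi}.

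The function $\mu$ is jointly analytic in $(\lambda,y)$ near $(0,x)$, since $p_\alpha$ is analytic in $d_\alpha$. Its quadratic part, Eq.~\eqref{si:mu2} below, involves a matrix $\Gamma_{ij}=\Gamma(|x_i-x_j|)$. This matrix is positive definite, because the Fourier transform of $\Gamma(|r|)$ is $(1-e^{-k^2})/k^2>0$. The saddle point is thus nondegenerate, and $\psi$ is analytic near $0$.

\section{Expansions and cumulants}\label{app:E}

\subsection{Second order in the cell parameters}

Let $B$ have density $p$, and write $r^\pm=\max(\pm r,0)$. Define
\begin{equation}
\Gamma(r)=\mathbb E(B-r)^+=\frac{g(r/2)}{\sqrt\pi},\qquad E(r)=-\Gamma'(r)=\tfrac12\erfc(r/2),\qquad\Gamma''=p .
\end{equation}
Let $B_\alpha$ and $B'_\beta$ be independent, with densities $p_\alpha$ and $p_\beta$. If $n_\alpha(r)$ is replaced by $p_\alpha(r-a)$, the first bracket of Eq.~\eqref{eq:main} equals $-\mathbb E[B_\alpha\one(B_\alpha+a<0)]$. Iterating Eq.~\eqref{eq:nlie} twice then gives the following contributions to $\Sigma$.
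\begin{itemize}
\item The first order gives $\omega_\alpha\,\mathbb EB_\alpha^-=\omega_\alpha\Gamma(d_\alpha)$.
\item The second order of the logarithm gives $-\frac14\omega_\alpha^2\,\mathbb E(B_\alpha+B_\alpha')^-$.
\item The term $\Lambda_\beta^+$ in the equation of cell $\alpha$ gives $A_{\alpha\beta}\omega_\alpha\omega_\beta\,\mathbb E[-B_\alpha\one(0<-B_\alpha<B'_\beta)]$.
\item The term $\Lambda_\alpha^-$ in the equation of cell $\beta$ gives $A_{\alpha\beta}\omega_\alpha\omega_\beta\,\mathbb E[B'_\beta\one(0<B'_\beta<-B_\alpha)]$.
\end{itemize}
The last two expectations add up to
\begin{equation}
M_{\alpha\beta}=\mathbb E\min\big(B_\alpha^-,B_\beta'^{\,+}\big)=\int_0^\infty E(r+d_\alpha)E(r-d_\beta)\,dr=\frac1{\sqrt\pi}\,G\Big(\frac{d_\alpha}2,-\frac{d_\beta}2\Big).
\end{equation}
Since $a^-+b^--(a+b)^-=\min(a^-,b^+)+\min(b^-,a^+)$, the first two contributions add up to $\Gamma(d_\alpha)\ln(1+\omega_\alpha)+\frac12\omega_\alpha^2M_{\alpha\alpha}+\mathcal O(\Omega^3)$. Finally, we have
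\begin{equation}
\ln w_{ij}=\ln\frac{w_{iN}w_{0j}}{w_{0N}}+\sum_{i'\le i,\;j'>j}\ln(1+\omega_{i'j'}).
\end{equation}
We set $i=i(x)$ and $j=j(y)$, and integrate against $p(y-x)$. This shows that $\sum_{i\ne j}\nu_{ij}\ln w_{ij}$ equals $\sum_\alpha\Gamma(d_\alpha)\ln(1+\omega_\alpha)$ plus the second line of Eq.~\eqref{eq:main}. Equation \eqref{eq:second} follows.

In the dense limit, $\ln w_{ij}=\theta_j-\theta_i+\bar\rho(e^{\theta_i-\theta_j}-1)+\mathcal O(\bar\rho^2)$. Together with $\sum\nu_{ij}(\theta_j-\theta_i)=-\lambda\cdot(y-x)$, this gives Eq.~\eqref{eq:dense}. At $y=x$ and for $i<j$, with $x_0=-\infty$ and $x_{N+1}=+\infty$,
\begin{equation}
\nu_{ij}=\nu_{ji}=\Gamma(x_j-x_{i+1})-\Gamma(x_j-x_i)-\Gamma(x_{j+1}-x_{i+1})+\Gamma(x_{j+1}-x_i),
\end{equation}
which is the combination found in Ref.~\cite{Poncet}. The minima over $\lambda$ converge as well, because the functions are convex and their limit is coercive.

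\subsection{Cumulants up to fourth order}

Let $u=y-x$, and let $\gamma_n$ be the cumulants of a Bernoulli variable: $\gamma_1=\rho$, $\gamma_2=\chi$, $\gamma_3=\chi(1-2\rho)$ and $\gamma_4=\chi(1-6\chi)$. We have $\theta_{j(y)}-\theta_{i(x)}=\sum_q\lambda_q[\one(y>y_q)-\one(x>x_q)]$, and the nonzero brackets all have the same sign. Therefore
\begin{equation}
\sum_{i\ne j}\nu_{ij}\ln w_{ij}=\sum_{n\ge1}\frac{\gamma_n}{n!}\sum_{i_1,\dots,i_n}\lambda_{i_1}\cdots\lambda_{i_n}\big[\Gamma(y_>-x_<)+(-1)^n\Gamma(x_>-y_<)\big],
\end{equation}
where $<$ and $>$ stand for the smallest and largest of the indices.

Let $\Gamma_{ij}$, $E_{ij}$ and $p_{ij}$ now denote the values of $\Gamma$, $E$ and $p$ at $|x_i-x_j|$. Using $\omega_{ij}=\chi\lambda_i\lambda_j+\mathcal O(\lambda^3)$, we sort Eq.~\eqref{eq:second} by total degree in $(\lambda,u)$:
\begin{align}
\mu_2={}&-\rho\,\lambda\cdot u+\chi\sum_{i,j}\Gamma_{ij}\lambda_i\lambda_j,\qquad\qquad
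\mu_3=-\chi\sum_{i<j}E_{ij}\lambda_i\lambda_j(u_j-u_i),\label{si:mu2}\\
\mu_4={}&\frac\chi4\sum_{i,j}p_{ij}\lambda_i\lambda_j(u_i^2+u_j^2)
-\frac{\gamma_3}6\sum_{i_1,i_2,i_3}E_{<>}\,\lambda_{i_1}\lambda_{i_2}\lambda_{i_3}(u_<+u_>)\nonumber\\
&+\frac{\gamma_4}{12}\sum_{i_1,\dots,i_4}\Gamma_{<>}\,\lambda_{i_1}\cdots\lambda_{i_4}
+\chi^2\sum_{\alpha,\beta}\Big(A_{\alpha\beta}+\frac{\delta_{\alpha\beta}}2\Big)M_{\alpha\beta}\big|_{y=x}\,\lambda_i\lambda_j\lambda_{i'}\lambda_{j'} .\label{si:mu4}
\end{align}
The function $\psi$ is the stationary value of $s\cdot u+\mu$ in $(\lambda,u)$. At leading order the stationary point is $\lambda=s/\rho$, $u=2\bar\rho\,\Gamma\lambda$. Second-order perturbation theory around it gives, for any $N$,
\begin{equation}\label{si:psi}
\psi=\chi\,\lambda\cdot\Gamma\lambda+\mu_3+\mu_4
+\Big[\frac\chi{\rho^2}\,\nabla_u\mu_3\cdot\Gamma\,\nabla_u\mu_3+\frac1\rho\,\nabla_u\mu_3\cdot\nabla_\lambda\mu_3\Big]+\mathcal O(s^5),
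\end{equation}
where every term is evaluated at that point.

\subsection{Two TPs}

For $N=2$ we have $x_2-x_1=2v$, $u_1=2\bar\rho(\lambda_1+g\lambda_2)/\sqrt\pi$ and $u_2=2\bar\rho(g\lambda_1+\lambda_2)/\sqrt\pi$. Then
\begin{equation}
\mu_3=\frac{\chi\bar\rho}{\sqrt\pi}\,f(1-g)\,\lambda_1\lambda_2(\lambda_1-\lambda_2),
\end{equation}
which gives Eq.~\eqref{eq:k21}. The quartic coefficients, in units of $\chi/\sqrt\pi$, are
\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
&\lambda_1^3\lambda_2&\lambda_1^2\lambda_2^2\\\hline
\text{first term of }\mu_4&\bar\rho^2\,[2g+e^{-v^2}(1+g^2)]/\pi&\bar\rho^2\,[2g^2+4e^{-v^2}g]/\pi\\
\text{second term}&-\bar\rho(1-2\rho)\,[g/3+f(1+g)/2]&-\bar\rho(1-2\rho)f(1+g)\\
\text{third term}&(1-6\chi)g/3&(1-6\chi)g/2\\
\text{fourth term}&2\chi\,G(0,v)&\chi\,[2G(v,v)+G(v,-v)]\\
\text{bracket in }\psi&-\frac12\bar\rho^2f^2(1-g)&\frac32\bar\rho^2f^2(1-g)
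\end{array}
\end{equation}
Multiplying the column sums by $3\kappa_*$ and $2\kappa_*$ gives Eqs.~\eqref{eq:k31} and \eqref{eq:k22}. The coefficient of $\lambda_1^4$ gives Eq.~\eqref{eq:k40}.

To first order in the arguments, $g\simeq1-\sqrt\pi\,v$, $f\simeq1-2v/\sqrt\pi$ and $G(a,b)\simeq1-2^{-1/2}-\sqrt\pi(a+b)/4$. As $v\to0$, the third and fourth cumulants of $Y_2-Y_1$ are therefore
\begin{equation}
6\kappa_{21}\simeq\frac{6L\bar\rho^2}{\rho^2},\qquad
2\kappa_{40}-8\kappa_{31}+6\kappa_{22}\simeq\frac{2L\bar\rho}{\rho^3}\big[1-6\chi-4\bar\rho(1-2\rho)+15\bar\rho^2\big]=\frac{2L\bar\rho}{\rho^3}\big(12-24\rho+13\rho^2\big).
\end{equation}
These are the third and fourth derivatives at $s=0$ of $L\ln[\bar\rho+\rho^2e^s/(1-\bar\rho e^s)]$, the large-$L$ generating function of the stationary distance \cite{Poncet}.

\end{widetext}

\end{document}
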